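# Fluctuations and response of the glassy state in solvable models with many slow modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Nieuwenhuizen's picture of the glassy state, one effective temperature is conjectured to connect the response of macroscopic observables with their fluctuations. The energy is an exception, for which no general law was found. We solve the aging of macroscopic fluctuations under parallel Monte Carlo dynamics for general mean-field Hamiltonians of finitely many groups of variables. All two-time correlations and responses are obtained in closed form, with errors of order $1/\ln t$.

The conjectured relations hold for all observables if and only if the barrier is, to first order, a function of the configurational entropy alone. We derive the relations that replace them in general. The energy variance is then of equilibrium order, and it obeys a model-independent formula involving the Prigogine-Defay ratio. A harmonic solid with two spring constants has a susceptibility equal to minus the conjectured value.

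## 1. Introduction

Equilibrium statistical physics predicts the response of a macroscopic observable from its fluctuations. For a glass, the simplest hope is that this remains possible once the slow modes are assigned an effective temperature $T_e$ in place of the bath temperature $T$.

Nieuwenhuizen [1,2] turned this hope into a definite picture. For a system with slow modes only, it contains the first law $dU=T_e\,d{\cal I}-M\,dH$, where ${\cal I}$ is the configurational entropy. It also contains two relations for macroscopic observables $a$ and $b$. The first is the fluctuation formula for the susceptibility at fixed age,

$$T_e\,\chi_{ab}(t)=C_{ab}(t,t).\tag{1.1}$$

The second is a fluctuation-dissipation relation of the type introduced in Ref. [3],

$$\partial_{t'}C_{ab}(t,t')=T_e\,G_{ab}(t,t').\tag{1.2}$$

Both were verified in Ref. [1] for the oscillator model of Bonilla, Padilla and Ritort [4] and for free spherical spins. Their range of validity was left open. The energy variance came out smaller than in equilibrium by a factor of order $1/\ln t$, and was judged to be non-universal.

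The models have since been extended in several directions. Leuzzi and Nieuwenhuizen [5] added fast modes and a state-dependent step size, and Ritort [6] treated non-harmonic potentials. Closest to our work, Garriga and Ritort [7] allowed a distribution of spring constants. They obtained the mean energy in an adiabatic approximation, together with correlations and responses of the displacements mode by mode. In probability theory the same dynamics is the random walk Metropolis algorithm, whose large-$N$ limit for product measures is known in equilibrium [8] and outside it [9].

It is also known that effective temperatures can depend on the observable [10]. Global responses can even be negative when a perturbation changes the rate of aging [11,12]. To our knowledge, the macroscopic fluctuations have not been solved for a general class of these models, and no criterion for (1.1) and (1.2) has been derived.

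We supply both. The mechanism is that the barrier which limits aging is itself a fluctuating macroscopic observable. The idea of an internal clock goes back to Narayanaswamy [13], and fluctuations of such a clock were studied in Ref. [14]. Here their effect can be computed completely.

Section 2 defines the models and states the results. Section 3 derives the dynamical equations, and Section 4 solves them in the glassy regime. Section 5 treats a harmonic solid. Section 6 discusses the scope of the results.

## 2. Thermodynamic picture for a glass with a fluctuating barrier

### 2.1 The models

Take $N$ real variables $x_i$, divided into $n$ groups. Group $j$ has $\nu_jN$ members, with mean $\bar x_j$ and variance $q_j$. The vector $m$ collects these $2n$ numbers. The Hamiltonian is

$${\cal H}=Nh(m),$$

where $h$ is a smooth function. It may contain anharmonic terms and interactions between the groups.

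In one step all variables move, $x_i\to x_i+r_i/\sqrt N$. The $r_i$ are independent centred Gaussians of variance $\Delta^2D(m)$, with $D$ smooth and positive. The usual choice is $D=1$; a nonconstant $D$ appears in Ref. [5]. A move with energy change $X$ is accepted with probability $W=\min(1,e^{-\beta X})$, which at $T=0$ means only if $X<0$. A unit of time consists of $N$ steps.

An observable is a smooth function $a(m)$. A field $H$ conjugate to $b$ replaces $h$ by $h-Hb$ in the acceptance rule.

We shall need the configurational entropy per variable, a diagonal mobility matrix, and a function that will turn out to be the barrier:

$$\sigma=\frac12\sum_j\nu_j\ln q_j,\qquad g=D\,{\rm diag}\Big(\frac1{\nu_j},\frac{4q_j}{\nu_j}\Big),\qquad \Lambda=\frac18\nabla\sigma\cdot g\nabla\sigma=\frac D8\sum_j\frac{\nu_j}{q_j}.\tag{2.1}$$

Let $m^*(u)$ be a smooth branch of equilibrium states with energies $u_1\le u\le u_0$. Thus $h(m^*)=u$ and $\nabla\sigma=\beta_e\nabla h$, which defines $T_e(u)=1/\beta_e$. A prime on a function denotes its $u$-derivative along the branch. We make three assumptions on the branch:

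- **(A1)** The system is hotter than the bath: $T_e>T\ge0$.
- **(A2)** The states are stable: $S=\beta_e\nabla^2h-\nabla^2\sigma$ is positive definite.
- **(A3)** The barrier grows as the energy falls: $\Lambda'<0$.

The system starts at $m^*(u_0)$, with Gaussian fluctuations of order $N^{-1/2}$ that do not depend on $\Delta$, as after a quench from equilibrium. We take $N\to\infty$ first and then $\Delta$ large. This is the glassy regime $T_e\ll A$ of Ref. [1], where $A\propto\Delta^2$.

We write $C_{ab}(t,t')$ for the covariance of the limiting Gaussian fluctuations $\sqrt N\,\delta a(t)$ and $\sqrt N\,\delta b(t')$. The function $G_{ab}(t,t')$ is the linear response of the $N=\infty$ value of $a(t)$ to a pulse of the field conjugate to $b$. Finally, $\chi_{ab}(t)=\int_0^tG_{ab}(t,t')\,dt'$. The index $u$ stands for the observable $h$.

### 2.2 Equilibrium quantities

The specific heat is $c=du/dT_e$. The expansivity, or magnetizability, of $b$ is $\alpha_b=-db/dT_e=-cb'$. Define

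$$\Gamma=S^{-1}-cT_e^2\,m^{*\prime}(m^{*\prime})^{\sf T},\qquad P=g-\frac{g\nabla h\,(g\nabla h)^{\sf T}}{w},\qquad w=\nabla h\cdot g\nabla h.\tag{2.2}$$

Differentiating $\nabla\sigma=\beta_e\nabla h$ along the branch gives $Sm^{*\prime}=\nabla h/(cT_e^2)$. Hence $c>0$, and

$$\Gamma S=1-m^{*\prime}(\nabla h)^{\sf T},\qquad PSm^{*\prime}=0,\qquad \Gamma SP=P.\tag{2.3}$$

Both $\Gamma$ and $P$ are positive semidefinite, with kernel spanned by $\nabla h$. So

$$\langle a,b\rangle=\nabla a\cdot\Gamma\nabla b$$

is a scalar product on gradients at $m^*$, taken modulo $\nabla h$. It is the microcanonical covariance. In particular $\langle b,b\rangle=T_e\chi^S_b$, where $\chi_b^S$ is the adiabatic susceptibility.

On this space we define a positive symmetric operator $K$ by

$$\langle a,Kb\rangle=\frac{\nabla a\cdot P\nabla b}{\kappa},\qquad \kappa=4T_e(1-r)|\Lambda'|,\qquad r=\frac{T}{2T_e-T}.\tag{2.4}$$

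By (2.3), $K$ acts on gradients as $SP/\kappa$. We put $R=(1+K)^{-1}$.

The last ingredient is the observable

$$\varphi(m)=\frac{\Lambda(m)}{\Lambda'}-h(m),\tag{2.5}$$

with $\Lambda'$ frozen at its current value. It measures, in energy units, the variations of the barrier that the energy does not account for. Note that $\varphi'=0$.

### 2.3 Solution in the aging regime

**Theorem.** Assume (A1)–(A3). Let the mean energy $u(t)$ lie in a fixed closed subinterval of $(u_1,u_0)$, and let $y=t'/t\le1$ be bounded away from zero. Evaluate all equilibrium quantities at $u(t)$. Then

$$\ln t=\Delta^2\Lambda+O(\ln\Delta).\tag{2.6}$$

Up to errors $O(\Delta^{-2})=O(1/\ln t)$, the mean state is $m^*(u(t))$, and

$$t'T_e\,G_{ab}(t,t')=\langle a_y,Kb\rangle,\tag{2.7}$$

$$C_{ab}(t,t')=\langle a_y,\,b-b'R\varphi\rangle-y\,a'\,\langle\varphi,R(b-b'\varphi)\rangle,\tag{2.8}$$

$$T_e\,\chi_{ab}(t)=\langle a,b\rangle-a'\langle\varphi,b\rangle.\tag{2.9}$$

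Here

$$a_y=y^Ka-a'f_y(K)\varphi,\qquad f_y(K)=\frac{y^K-y}{1-K},$$

with $f_y(1)=-y\ln y$. Equation (2.8) may be differentiated with respect to $\ln t'$, with the same error.

The mean state is thus described by a single temperature, and the first law holds. The rest of this section lists the consequences for fluctuations, all to the same accuracy. They are derived in Section 4.4.

### 2.4 Prigogine-Defay ratio

Ref. [1] reduces the Prigogine-Defay ratio to $(c/T\alpha)\,dT_g/dH$, where $T_g(H)$ is the glass transition line. For glasses formed on the same time scale at all fields, this is a line of constant age. We therefore define, for $\alpha_b\ne0$,

$$\Pi_b=\frac{c}{T_e\alpha_b}\,\frac{\partial T_e}{\partial H}\Big|_t.$$

It obeys

$$T_e^2\,\alpha_b(\Pi_b-1)=T_e\chi_{ub}=-\langle\varphi,b\rangle.\tag{2.10}$$

When $\alpha_b=0$, the product $\alpha_b(\Pi_b-1)$ is understood through this identity.

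### 2.5 Fluctuation formula and fluctuation-dissipation relation

Let $\tilde a=a-a'h$, with $a'$ frozen. Equation (1.1) is replaced by

$$\chi_{ab}(t)=\frac{C_{\tilde a\tilde b}(t,t)}{T_e}-\frac{T_e\alpha_a\alpha_b}{c}\,(\Pi_b-1).\tag{2.11}$$

Equation (1.2) is replaced by

$$\partial_{t'}C_{ab}(t,t')=T_e\,G_{a\hat b}(t,t')+\frac{a'Z_b}{t},\tag{2.12}$$

where

$$\hat b=b-b'R\varphi,\qquad Z_b=C_{u\tilde b}(t,t)-T_e\chi_{ub}(t).$$

The additive term has rank one and does not depend on $t'$, however many relaxation modes the system has. For observables with $a'=b'=0$ the original relations always hold.

### 2.6 Energy fluctuations

The energy variance is $C_{uu}(t,t)=\langle\varphi,R\varphi\rangle$. It satisfies

$$\boxed{\;C_{uu}(t,t)=\max_b\ \frac{T_e^3\,\alpha_b^2\,(\Pi_b-1)^2}{\chi^S_b+t\,G_{bb}(t^+,t)}\;}\tag{2.13}$$

The maximum runs over observables with $\langle b,b\rangle>0$. No model parameter appears on the right. Every field with $\Pi_b\neq1$ gives a lower bound on the energy variance, and the best such bound is exact.

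### 2.7 Range of validity of the original picture

At a given $u$, and to leading order, the following statements are equivalent:

1. The fluctuation formula (1.1) holds for all observables.
2. The fluctuation-dissipation relation (1.2) holds for all observables.
3. $\Pi_b=1$ for every field with $\alpha_b\ne0$.
4. The energy variance vanishes.
5. $\nabla\Lambda$ is parallel to $\nabla\sigma$ at $m^*$.

The last condition is of the Adam-Gibbs type [15]. It does not prescribe the form of the function $\Lambda(\sigma)$, only that the barrier depend on nothing else to first order.

For $D=1$ the condition reads $q_1=\dots=q_n$. It holds automatically for one group and fails generically for two or more. In this case $8\Lambda$ is the Fisher information per variable, as in Ref. [8]. The condition is then the equality case of $8\Lambda\ge e^{-2\sigma}$, which is Stam's inequality [16] for Gaussians.

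## 3. Monte Carlo dynamics

### 3.1 The limit of large $N$

Rotational invariance of the $r_i$ within each group makes $m$ a Markov chain. A proposed move changes $Nm$ by a vector $Y_N$, whose $\bar x_j$ and $q_j$ components are

$$\Delta\sqrt{D/\nu_j}\;\zeta_j,\qquad 2\Delta\sqrt{Dq_j/\nu_j}\;\tilde\zeta_j+\Delta^2D\,\frac{\tilde\zeta_j^2+\Omega_j}{\nu_jN}.$$

Here $\zeta_j$ and $\tilde\zeta_j$ are standard Gaussians, and $\Omega_j$ is chi-squared with $\nu_jN-2$ degrees of freedom. All are independent. Therefore

$$Y_N=Y+N^{-1/2}\Xi+O(1/N),$$

with the remainder bounded in every moment. The vector $Y$ is Gaussian, with

$${\rm mean}\ \ \tfrac12\Delta^2g\nabla\sigma,\qquad{\rm covariance}\ \ \Delta^2g.\tag{3.1}$$

The vector $\Xi$ is centred, independent of $Y$, and has bounded moments. The energy change is $\nabla h\cdot Y_N+O(|Y_N|^2/N)$.

Put $X=\nabla h\cdot Y$ and

$$F(m)={\mathbb E}[Y\,W],\qquad Q(m)={\mathbb E}[YY^{\sf T}W]-FF^{\sf T},\tag{3.2}$$

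with $W$ evaluated at $X$. We claim that the mean change of $Nm$ in one step is $F+O(N^{-2/3})$, locally uniformly where $w>0$.

First consider the $O(1/N)$ remainders. For $T>0$ they cost $O(1/N)$, because $W$ is Lipschitz. At $T=0$ they change the acceptance only if the energy change is within $N^{-3/4}$ of zero, or if a remainder exceeds $N^{-3/4}$. This has probability $O(N^{-3/4})$, and Hölder's inequality gives the stated bound.

Next consider $\Xi$. After the average over $Y$, the drift is a smooth function of a shift of $Y$. The centred shift $N^{-1/2}\Xi$ therefore costs only $O(1/N)$. This proves the claim. In the same way the covariance of a step tends to $Q$, and its fourth moments are bounded.

### 3.2 Fluctuations, correlations and responses

The argument now follows Kurtz [17]. On a finite time interval, the chain equals its initial value plus the integral of $F$ along it, plus a martingale, plus $o(N^{-1/2})$. Gronwall's inequality gives convergence to the solution of

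$$\frac{dm}{dt}=F(m).\tag{3.3}$$

Multiplied by $\sqrt N$, the martingale has vanishing jumps and conditional covariance tending to $\int Q\,dt$. By the martingale central limit theorem (Ref. [18], Theorem 7.1.4), it converges to the Gaussian process with independent increments and this covariance. Linearizing $F$, we find that $\xi=\sqrt N\,\delta m$ converges to the solution of

$$\frac{d\xi}{dt}=(\nabla F)\,\xi+{\rm white\ noise\ of\ covariance\ }Q.\tag{3.4}$$

The linear response obeys the same equation, with the noise replaced by $H(t)\,\partial_HF$.

### 3.3 Evaluation of the Gaussian integrals

Write $\epsilon=\Delta^{-2}$ and $\hat\beta=\nabla h\cdot g\nabla\sigma/w$. On the branch $\hat\beta=\beta_e$. By (3.1), the density of $X$ is

$$(2\pi\Delta^2w)^{-1/2}\exp\Big(-\Delta^2\lambda+\frac{\hat\beta X}2-\frac{\epsilon X^2}{2w}\Big),$$

where

$$\lambda=\frac{\hat\beta^2w}{8}=\Lambda-\frac18(P\nabla\sigma)\cdot g^{-1}(P\nabla\sigma).\tag{3.5}$$

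The vector $P\nabla\sigma$ vanishes on the branch, and $\Lambda$ does not involve $h$. Hence, on the branch,

$$\lambda=\Lambda,\qquad\nabla\lambda=\nabla\Lambda,\qquad\partial_H\lambda=0.\tag{3.6}$$

Define

$$J_k=\int dX\,X^k\,W\exp\Big(\frac{\hat\beta X}2-\frac{\epsilon X^2}{2w}\Big),\qquad\mu=-\frac{J_1}{J_0}.$$

By (A1) these are smooth in $m$, $H$ and $\epsilon\ge0$ near the branch. On the branch and at $\epsilon=0$,

$$J_0=2T_e(1+r),\qquad J_1=-4T_e^2(1-r^2),\qquad\mu=2T_e(1-r)>0.$$

Thus $\mu$ is the mean energy released per accepted move, and $\kappa=-2\mu\Lambda'$.

Let $\omega$ be $\Delta^2/2$ times the acceptance probability. Then

$$\omega=\Delta\,e^{-\Delta^2\lambda_\epsilon},\qquad\lambda_\epsilon=\lambda-\epsilon\ln\frac{J_0}{\sqrt{8\pi w}}.\tag{3.7}$$

Given $X$, the vector $Y$ has covariance $\Delta^2P$ and mean $\bar Y=\frac12\Delta^2P\nabla\sigma+Xg\nabla h/w$. Inserting this in (3.2) gives the exact expressions

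$$F=\omega V,\qquad V=P\nabla\sigma-2\epsilon\mu\,\frac{g\nabla h}{w},\tag{3.8}$$

$$Q/\omega=2P+2\epsilon\,{\mathbb E}_{\rm acc}[\bar Y\bar Y^{\sf T}]-\omega VV^{\sf T}.\tag{3.9}$$

The average ${\mathbb E}_{\rm acc}$ is over accepted moves.

We shall need two derivatives on the branch. Since $P\nabla h=0$ identically, we may write $P\nabla\sigma=P(\nabla\sigma-\beta_e\nabla h)$ with $\beta_e$ held constant. In a field, $P$ annihilates $\nabla h-H\nabla b$, so that $P\nabla\sigma=\beta_eHP\nabla b$ at $m^*$. These two identities give

$$\nabla(P\nabla\sigma)=-PS,\qquad\partial_H(P\nabla\sigma)=\beta_eP\nabla b.\tag{3.10}$$

## 4. Glassy dynamics

We use the internal time $s$, defined along the solution of (3.3) by $ds=\omega\,dt$. We abbreviate $\delta(s)=\epsilon+e^{-\rho s}$, where $\rho>0$ is a constant that may be lowered from line to line. All constants are independent of $\epsilon$.

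The following standard estimate is used repeatedly. Let $A_0(u)$ be a smooth family of matrices whose eigenvalues have negative real parts. Let $\psi_0(u)$ be smooth, and let $du/ds=O(\epsilon)$. Suppose that

$$\frac{d\xi}{ds}=[A_0(u)+O(\delta)]\,\xi+\psi_0(u)+O(\delta),\qquad\xi(0)=O(1).$$

Then, for small $\epsilon$, the propagator decays exponentially and

$$\xi=-A_0^{-1}\psi_0+O(\delta).\tag{4.1}$$

To prove this, let $M(u)>0$ solve $MA_0+A_0^{\sf T}M=-1$. For the homogeneous equation, $d\ln(\xi\cdot M\xi)/ds\le-{\rm const}+O(\delta)$. Since $e^{-\rho s}$ is integrable, this gives the decay. The difference $\xi+A_0^{-1}\psi_0$ obeys the same linear equation with a source $O(\delta)$, and (4.1) follows.

### 4.1 Aging of the averages

Near the branch we use coordinates $u=h(m)$ and $\eta$, with $\eta=0$ on the branch. Equation (3.8) becomes

$$\frac{du}{ds}=-2\epsilon\mu,\qquad\frac{d\eta}{ds}=U_0(u,\eta)+\epsilon\,U_1(u,\eta,\epsilon),\qquad U_0(u,0)=0.\tag{4.2}$$

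By (3.10), the matrix $\partial_\eta U_0(u,0)$ is similar to $-PS$ restricted to the plane $\nabla h\cdot\xi=0$. Its eigenvalues are those of $-\kappa K$, so they are negative. With the corresponding matrix $M(u)$,

$$\frac{d}{ds}(\eta\cdot M\eta)\le-|\eta|^2+O(|\eta|^3+\epsilon|\eta|).$$

Since $\eta(0)=0$, we get $\eta=O(\epsilon)$ as long as $u\ge u_1$. The energy decreases steadily, and the energies in the theorem are reached at $s$ of order $\Delta^2$. There $\delta(s)=O(\epsilon)$.

Now differentiate the equation for $\eta$ with respect to $s$, and use $\partial_uU_0=O(\eta)$. The vector $\epsilon^{-1}d\eta/ds$ then obeys an equation of the type (4.1) with $\psi_0=0$. It is therefore $O(\delta)$, and

$$v\equiv V/\epsilon=-2\mu\,m^{*\prime}+O(\delta).\tag{4.3}$$

Equations (3.6), (3.7) and (4.3) give

$$-\frac{d\ln\omega}{ds}=\nabla\lambda_\epsilon\cdot v=\kappa+O(\delta).$$

Hence $d(\omega t)/ds=1-[\kappa+O(\delta)]\,\omega t$. By (4.1),

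$$\omega t=\frac1\kappa+O(\delta).\tag{4.4}$$

Together with (3.7), this proves (2.6). It also shows that $\ln(t/t')=\kappa(s-s')+O(\epsilon)$ for the times in the theorem.

### 4.2 Linearized dynamics

In internal time, the matrix in (3.4) is

$$A=\frac{\nabla F}{\omega}=\nabla V+V(\nabla\ln\omega)^{\sf T}=\nabla V-v\,(\nabla\lambda_\epsilon)^{\sf T}.$$

The last term is the essential one. The velocity $V$ is of order $\Delta^{-2}$, but the sensitivity $\nabla\ln\omega$ of the clock is of order $\Delta^2$. Their product is of order one.

Using (3.6), (3.10), (4.3) and $\nabla\Lambda=\Lambda'(\nabla h+\nabla\varphi)$, we find $A=A_0+O(\delta)$, with

$$A_0=-PS-\kappa\,m^{*\prime}(\nabla h+\nabla\varphi)^{\sf T}.\tag{4.5}$$

Along the trajectory $P\nabla\sigma=O(\epsilon)$ and $V=O(\epsilon)$, while $\omega\le\Delta^2/2$. Equation (3.9) therefore gives

$$Q/\omega=2P+O(\epsilon).\tag{4.6}$$

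By (3.6) and (3.10), the source due to a field is

$$\partial_HF/\omega=\partial_HV-v\,\partial_H\lambda_\epsilon=\beta_eP\nabla b+O(\epsilon).\tag{4.7}$$

Split $\xi=\xi_\perp+m^{*\prime}\xi_u$, where $\xi_u=\nabla h\cdot\xi$. Freeze the coefficients at their limiting values and use the time $\theta=\kappa s$. By (2.3), the equations become

$$\frac{d\xi_\perp}{d\theta}=-\frac{PS}{\kappa}\,\xi_\perp+{\rm noise\ of\ covariance\ }\frac{2P}{\kappa},\tag{4.8}$$

$$\frac{d\xi_u}{d\theta}=-\xi_u-\nabla\varphi\cdot\xi_\perp.\tag{4.9}$$

This system is triangular. The eigenvalues of $A_0$ are thus $-\kappa$ and those of $-\kappa K$, and all are negative.

We can now justify the freezing. The equal-time covariance $\Sigma$ of $\xi$ obeys

$$\frac{d\Sigma}{ds}=A\Sigma+\Sigma A^{\sf T}+Q/\omega.$$

This is again of the type (4.1). Hence $\Sigma=\Sigma_0+O(\epsilon)$ at the times in the theorem, where $\Sigma_0$ is the stationary covariance of (4.8) and (4.9). The initial fluctuations have been forgotten.

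For bounded $s-s'$, the propagator is $\Phi(s,s')=e^{A_0(s-s')}+O(\epsilon)$. The two-time covariance is $\Phi(s,s')\Sigma(s')$. Its $s'$-derivative equals $\Phi\,(\Sigma A^{\sf T}+Q/\omega)$, which also has an error $O(\epsilon)$. This justifies differentiating the result.

### 4.3 Correlations and responses

By (2.3), $PS\Gamma=P$. So the stationary covariance of $\xi_\perp$ is $\Gamma$. Stationarity of the mixed moments requires

$${\mathbb E}\big[(\nabla((1+K)a)\cdot\xi_\perp)\,\xi_u\big]=-\langle a,\varphi\rangle$$

for every $a$. Stationarity of $\xi_u^2$ requires ${\mathbb E}[\xi_u^2]=-{\mathbb E}[(\nabla\varphi\cdot\xi_\perp)\xi_u]$. Therefore

$${\mathbb E}[(\nabla a\cdot\xi_\perp)\,\xi_u]=-\langle a,R\varphi\rangle,\qquad{\mathbb E}[\xi_u^2]=\langle\varphi,R\varphi\rangle.\tag{4.10}$$

Next integrate (4.8) and (4.9) without noise over an interval $\theta=\ln(1/y)$. We use

$$\int_0^\theta e^{-(\theta-\theta')}e^{-K\theta'}\,d\theta'=f_y(K).$$

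An initial deviation $(\xi_\perp,\xi_u)$ then produces the final deviation

$$\delta a=\nabla a_y\cdot\xi_\perp+y\,a'\xi_u.\tag{4.11}$$

Multiplying by the initial deviation $\delta b=\nabla b\cdot\xi_\perp+b'\xi_u$ and averaging with (4.10) gives (2.8).

By (4.4) and (4.7), a unit field pulse at $t'$ creates the deviation $\xi_\perp=\beta_eP\nabla b/(\kappa t')$, $\xi_u=0$, to leading order. Inserting it in (4.11) gives (2.7).

For a constant field, (4.1) says that the response solves $A_0\xi=-\beta_eP\nabla b$. The solution is

$$\xi_\perp=\beta_e\Gamma\nabla b,\qquad\xi_u=-\beta_e\langle\varphi,b\rangle.$$

This is (2.9), and the theorem is proved.

### 4.4 Non-equilibrium thermodynamics

*Prigogine-Defay ratio.* Between equilibrium states, $T_e\,d\sigma=c\,dT_e-T_e\alpha_b\,dH$. At fixed age the left side equals $\nabla h\cdot dm=\chi_{ub}\,dH$. Hence $\Pi_b=1+\chi_{ub}/(T_e\alpha_b)$. Equation (2.9) with $a=h$ gives $T_e\chi_{ub}=-\langle\varphi,b\rangle$, which proves (2.10).

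*Fluctuation formula.* Since $\tilde a'=\tilde b'=0$, Eq. (2.8) gives $C_{\tilde a\tilde b}(t,t)=\langle a,b\rangle$. Inserting this, (2.10) and $a'=-\alpha_a/c$ in (2.9) yields (2.11).

*Fluctuation-dissipation relation.* From $y\,\partial_yf_y=Kf_y-y$ we obtain $y\,\partial_ya_y=Ka_y+ya'\varphi$. Differentiation of (2.8) then gives

$$t'\partial_{t'}C_{ab}=\langle a_y,K\hat b\rangle+y\,a'\langle\varphi,(1-R)b\rangle.\tag{4.12}$$

The first term is $t'T_eG_{a\hat b}$. In the second we use $\langle\varphi,b\rangle=-T_e\chi_{ub}$ and $\langle\varphi,Rb\rangle=-C_{u\tilde b}(t,t)$. This proves (2.12).

*Energy fluctuations.* The Cauchy-Schwarz inequality gives

$$\langle\varphi,b\rangle^2\le\langle\varphi,R\varphi\rangle\,\langle b,(1+K)b\rangle,$$

with equality for $b=R\varphi$. By (2.7) at $y=1$,

$$\langle b,(1+K)b\rangle=T_e\big[\chi_b^S+tG_{bb}(t^+,t)\big].$$

With (2.10) this proves (2.13). Adding a multiple of $h$ to the optimal $b$ makes $\alpha_b\neq0$ without changing the ratio.

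*The criterion.* Statement 5 of Section 2.7 says that $\langle\varphi,\varphi\rangle=0$. In that case the other four statements follow at once from (2.7)–(2.10).

Suppose instead that $\langle\varphi,\varphi\rangle>0$, and take $a=b=h$. Then $\chi_{uu}$ and $G_{uu}$ vanish to leading order, whereas

$$C_{uu}(t,t)=\langle\varphi,R\varphi\rangle>0,\qquad t'\partial_{t'}C_{uu}=\langle\varphi,f_y(K)KR\varphi\rangle>0\quad(y<1).$$

So statements 1, 2 and 4 fail, and no other finite value of the temperature can repair (1.1) or (1.2). For $b=h+\varphi$ we find $\Pi_b=1+\langle\varphi,\varphi\rangle/(cT_e^2)$, so statement 3 fails too.

## 5. A harmonic solid with several spring constants

### 5.1 General spectrum

Let $D=1$ and $h=\frac12\sum_j\nu_jk_j(q_j+\bar x_j^2)$, with $k_j>0$. This is the model of Ref. [7] with a discrete spectrum. Write $[\,\cdot\,]$ for the average with weights $\nu_j$, and put $p_j=k_j/[k]$. On the branch,

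$$\bar x_j=0,\quad q_j=\frac{T_e}{k_j},\quad c=\frac12,\quad\Lambda=\frac{[k]}{8T_e},\quad\kappa=\frac{(1-r)[k]}{T_e}.$$

Assumptions (A1)–(A3) hold whenever $T_e>T$.

Consider a pressure-like field, $k_j\to k_j(1-\gamma_jH)$, where the $\gamma_j$ play the role of Grüneisen parameters. It is conjugate to

$$b=\frac12\sum_j\nu_j\gamma_jk_j(q_j+\bar x_j^2).$$

The energy corresponds to $\gamma=1$, and $\varphi$ to $\gamma=p-1$. Equations (2.2) and (2.4) give

$$b'=[\gamma],\qquad\langle b,b\rangle=\frac{T_e^2}{2}\big([\gamma^2]-[\gamma]^2\big),\qquad(K\gamma)_j=\frac{p_j}{z}\big(\gamma_j-[p\gamma]\big),\tag{5.1}$$

where $z=(1-r)/2=(T_e-T)/(2T_e-T)$. From (2.9) and (2.10),

$$\Pi_b=\frac{[k\gamma]}{[k][\gamma]},\qquad\chi_{bb}=\frac{T_e}{2}\big([\gamma^2]-[\gamma][p\gamma]\big).\tag{5.2}$$

To find $R\varphi$, put $\Psi=[1/(z+p)]$ and try

$$\gamma_j=z-\frac{z}{(1-z\Psi)(z+p_j)}.$$

One checks that $[p\gamma]=0$ and that $(1+K)\gamma=p+{\rm const}$. This $\gamma$ therefore represents $R\varphi$. Since $\langle\varphi,R\varphi\rangle=\frac12T_e^2([p\gamma]-[\gamma])$, we obtain

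$$C_{uu}(t,t)=\frac{T_e^2}{2}\,\frac{z\,\{(1+z)\Psi-1\}}{1-z\Psi}.\tag{5.3}$$

By Jensen's inequality this is positive unless all spring constants are equal.

For equal spring constants $k$ it vanishes, in agreement with the smaller variance $O(T_e^3/A)$ of Ref. [1]. In that case (2.8) gives the displacement correlation $(T_e/k)(t'/t)^{1/(1-r)}$. This reproduces the decay rate $1/\{(1-r)t\}$ found there.

### 5.2 Two spring constants

For two groups, $K$ acts on the observables $b$ as the number $p_1p_2/z$. Hence

$$\frac{C_{uu}(t,t)}{cT_e^2}=\frac{[p^2]-1}{1+p_1p_2/z}.$$

The right side vanishes at $p_1=p_2$. It tends to $\nu_2/\nu_1$ as $p_2\to0$. The energy variance can therefore be any positive multiple of its equilibrium value.

Take two equal groups with $k_1=3k_2$, quenched to $T=0$. Then $K=3/2$ and $R=2/5$. Choose $\gamma=(5/4,\,3/4)$, so that $b'=1$. In units of $T_e^2/2$,

$$\langle\varphi,\varphi\rangle=\tfrac14,\qquad\langle\varphi,b\rangle=\tfrac18,\qquad\langle b,b\rangle=\tfrac1{16}.$$

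Equations (2.8) and (2.9) give

$$C_{bb}(t,t)=\frac{T_e^2}{32},\qquad\chi_{bb}(t)=-\frac{T_e}{32}.\tag{5.4}$$

The susceptibility is minus the value predicted by (1.1).

In this example $\Pi_b=9/8$, $\alpha_b=-1/2$, $\chi_b^S=T_e/32$ and $tG_{bb}(t^+,t)=3T_e/64$. The ratio in (2.13) equals $T_e^2/20$, which is exactly the energy variance given by (5.3).

## 6. Discussion

In these models the averages are governed by one temperature. The macroscopic fluctuations need one further ingredient, the barrier. Since $d\theta=d\ln t$ to leading order, Eq. (4.9) can be read as

$$\delta u(t)=-\frac1t\int_0^t\delta\varphi(t')\,dt'.$$

A sample whose barrier has been low by chance has aged further, and has a lower energy. A field that shifts the barrier acts in the same way. This is why energy fluctuations and the Prigogine-Defay ratio are tied together in (2.13).

The solution also explains why the original models obey (1.1) and (1.2). The oscillator model has a single group. For the spherical spins of Ref. [1], the transition probabilities have the form (3.1), with $m$ the two magnetizations, $g=1-mm^{\sf T}$ and $\sigma=\frac12\ln(1-|m|^2)$. Then $8\Lambda=e^{-2\sigma}-1$. In both cases the barrier is a function of the entropy alone.

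In the disordered oscillator model, the adiabatic approximation of Ref. [7] expresses the barrier through the energy. This is correct for the leading-order averages. Applied to fluctuations, it would drop $\varphi$ and miss (5.3).

Additive corrections to the fluctuation-dissipation relation [19] and fluctuation-response inequalities [20] are known for general Markov processes. The Prigogine-Defay ratio has also been studied in linear response near equilibrium [21]. What is new in (2.11)–(2.13) is a closed form in the aging regime, written in terms of macroscopic observables and including an exact expression for the energy variance.

Our derivation covers mean-field Hamiltonians with finitely many groups and no fast processes, with $N\to\infty$ taken first. It does not cover the narrow glass transition region, where $T_e-T$ is of order $\Delta^{-2}$. We have not shown that the relations extend to structural glasses. The bound contained in (2.13) could be tested there, since it involves only the energy variance, the effective temperature and the responses to one field.
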